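# A Short Proof of the Misclassification Rate of One-Bit Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yang showed that a variant of Lloyd's algorithm clusters a symmetric two-component sub-Gaussian mixture from one dithered bit per entry. Its misclassification rate is at most $\exp(-(1-o(1))r^2/2)$, where $r$ is a signal-to-noise ratio. We give a short proof of their theorem. The bits themselves form a symmetric mixture with a slightly shrunken center, so no auxiliary quantizer is needed. All bit vectors have the same length, so two applications of Hoeffding's lemma give the constant $1/2$ in the exponent. One counting inequality then handles both the spectral initialization and the iterations. The proof also removes the upper bound on $r$ in the original theorem, lowers the failure probability to $e^{-r}$, and allows dithering levels with no logarithmic factor.

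## 1 Introduction

When samples are expensive to transmit, one may have to cluster them after each entry has been reduced to a single bit. The basic test case is the mixture
$$X_i=\eta_i\theta+\varepsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$
with unknown center $\theta\in\mathbb R^p\setminus\{0\}$, unknown labels $\eta\in\{-1,1\}^n$, and noise vectors $\varepsilon_i$. Only $\dot X_i=\operatorname{sign}(X_i+\tau_i)$ is observed, where the dither $\tau_i$ is uniform on $[-\lambda,\lambda]^p$. An estimate $\hat\eta$ is judged by its misclassification rate
$$\ell(\hat\eta,\eta)=\frac1n\min_{s\in\{-1,1\}}\#\{i:\hat\eta_i\ne s\eta_i\}.$$

Chen and Yang [2, Theorem 2.1] proved that a Lloyd-type algorithm attains
$$\ell(\hat\eta,\eta)\le\exp\Big(-\frac{(1-o(1))\,r^2}{2}\Big),\qquad r=r_{n,\lambda}:=\frac{\|\theta\|_2^2/\lambda^2}{\sqrt{\|\theta\|_2^2/\lambda^2+p/n}}.\tag{1.2}$$
Their proof, the only one we know, treats quantization as a perturbation of (1.1), and much of it is spent controlling that perturbation. This suggests a question:

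<p align="center"><i>Does the analysis become easier if one works with the bits directly?</i></p>

We show that it does.

Apart from [2], the closest work is that of Ndaoud [6]. He introduced the algorithm for unquantized Gaussian data and proved (1.2) with the noise level $\sigma$ in place of $\lambda$. His analysis compares the iterates with an oracle that knows every label but one. Related contraction arguments were given by Lu and Zhou [5] and, in a general framework, by Gao and Zhang [3]. We keep this plan. Spectral clustering of product distributions on the Boolean cube, the setting to which we reduce, was studied earlier by Blum, Coja-Oghlan, Frieze and Zhou [1].

Our proof consists of four short lemmas. The only results quoted without proof are Hoeffding's lemma and the standard net bound for the operator norm. The conclusion is somewhat stronger than that of [2, Theorem 2.1], which we recover as Corollary 2.1.

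**Notation.** We write $\mathbf 1$ for the all-ones vector, $\|\cdot\|_{op}$ for the operator norm, and $H(A)$ for the square matrix $A$ with its diagonal set to zero. The sign function acts entrywise, with $\operatorname{sign}(0)=1$. A leading eigenvector is any eigenvector for the largest eigenvalue. The symbols $O(\cdot)$ and $\lesssim$ hide universal constants. Throughout, $n\ge2$.

**Overview.** Section 2 states the guarantees and compares the proof with that of [2]. Section 3 concludes. Appendix A proves the theorem, Appendix B derives the corollaries, and Appendix C records three standard facts.

## 2 Main Results

We use the noise assumption of [2] without its tail condition.

**Assumption 2.1.** The vectors $\varepsilon_1,\dots,\varepsilon_n$ are i.i.d. and have independent, symmetric entries. The dithers $\tau_1,\dots,\tau_n$ are i.i.d. uniform on $[-\lambda,\lambda]^p$ and independent of the noise, and $\lambda\ge\|\theta\|_\infty$.

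The tails of the noise enter only through the number
$$\beta:=\max_{1\le k\le p}\mathbb P\big(|\varepsilon_{1k}|>\lambda-\|\theta\|_\infty\big).$$
Let $\dot Y=[\dot X_1,\dots,\dot X_n]\in\{-1,1\}^{p\times n}$. The algorithm is unchanged from [2].

> **Algorithm 1** (one-bit Lloyd's algorithm [2]).
>
> *Initialization.* Set $\hat\eta^0=\operatorname{sign}(\hat v)$, where $\hat v$ is a leading eigenvector of $H(\dot Y^T\dot Y)$.
>
> *Refinement.* For $t=0,1,\dots$, set $\hat\eta^{t+1}=\operatorname{sign}\big(H(\dot Y^T\dot Y)\hat\eta^t\big)$.

### 2.1 Recovery Guarantees

**Theorem 2.1 (Partial recovery).** *There is a universal constant $C$ such that the following holds under Assumption 2.1. With probability at least $1-e^{-r}$, simultaneously for all $t\ge\log_4n$,*
$$\ell(\hat\eta^t,\eta)\le\exp\Big(-\frac{(1-\epsilon_{n,\lambda})\,r^2}{2}\Big),\qquad \epsilon_{n,\lambda}:=C\Big(\frac1r+\frac1n\Big)+4\beta .$$

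Call the noise *$\sigma$-sub-Gaussian* if $\mathbb Ee^{s\varepsilon_{ik}}\le e^{s^2\sigma^2/2}$ for all $i,k$ and all $s\ge0$. For such noise we obtain the main theorem of [2].

**Corollary 2.1 (Theorem 2.1 of Chen and Yang).** *Suppose in addition that the noise is $\sigma$-sub-Gaussian and that, for some $\nu>0$,*
$$\lambda\ge\|\theta\|_\infty+\sigma\sqrt{2(1+\nu)\log(np)}.\tag{2.1}$$
*Then $\epsilon_{n,\lambda}=O\big(r^{-1}+(\frac{\log n}{n})^{1/4}\big)$, and for every $t\ge\lceil3\log_4n\rceil$,*
$$\mathbb P\bigg(\ell(\hat\eta^t,\eta)\le\exp\Big(-\frac{(1-\epsilon_{n,\lambda})\,r^2}{2}\Big)\bigg)\ge1-r^{-1/2}-2(np)^{-\nu}.$$

**Remark 2.1.** The statement in [2] has three further hypotheses.

- It assumes $r\lesssim\min\{(np)^{2\nu/5},n^{2/5}\}$. Chen and Yang expected that this could be dropped, and Corollary 2.1 confirms it.
- It assumes $r\gtrsim1$. We need not impose this, since our bound is trivial for small $r$.
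- It assumes the spikiness bound $\|\theta\|_\infty/\|\theta\|_2\lesssim(1+(p/n)^{1/4})^{-1}$. Our proof does not use this bound. It remains implicit, because it follows from $\lambda\ge\|\theta\|_\infty$ and $r\gtrsim1$.

A misclassification rate below $1/n$ must be zero, which gives the following.

**Corollary 2.2 (Exact recovery).** *Under Assumption 2.1, suppose that $\epsilon_0:=2C/\sqrt{\log n}+4\beta<1$ and*
$$\|\theta\|_2^2\ge\frac{\lambda^2}{1-\epsilon_0}\bigg(1+\sqrt{1+\frac{2p}{n\log n}}\bigg)\log n.\tag{2.2}$$
*Then with probability at least $1-e^{-\sqrt{2\log n}}$ we have $\hat\eta^t=\pm\eta$ for all $t\ge\log_4n$.*

**Remark 2.2.** Condition (2.1) keeps all $np$ entries of the data inside $[-\lambda,\lambda]$ with high probability. Theorem 2.1 only needs each entry to lie there with probability close to one. For $\sigma$-sub-Gaussian noise, the choice $\lambda=\|\theta\|_\infty+3\sigma$ gives $4\beta\le8e^{-9/2}<0.09$. If $\|\theta\|_\infty\lesssim\sigma$ and $n$ is large, (2.2) is then within a constant factor of the unquantized Gaussian threshold of [6]. Under (2.1) the gap is a factor of order at least $\log(np)$.

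### 2.2 Technical Overview (Theorem 2.1)

**(A) Centering the bits at their own mean.** The error $\lambda\dot X_i-\eta_i\theta$ is biased. For this reason [2] analyzes an unbiased quantizer with infinitely many levels and couples it to the one-bit quantizer. But the algorithm never refers to $\theta$, so we are free to change the center. By symmetry of the noise, the vectors $Z_i=\eta_i\dot X_i$ are i.i.d. Their mean $m$ has length between $(1-\beta)\|\theta\|_2/\lambda$ and $\|\theta\|_2/\lambda$. After this observation (Lemma A.1), quantization plays no further role.

**(B) Obtaining the constant $1/2$.** The oracle classifies sample $i$ correctly when its margin $\langle Z_i,\sum_{j\ne i}Z_j\rangle$ is positive. In [2] the corresponding tail bound is proved by conditioning on the sum. That requires concentration of the length of the sum, a truncated second-moment calculation, and a second coupling with a bias estimate. We condition on $Z_i$ instead. Its squared length is exactly $p$, so no length has to be estimated, and the moment generating function is bounded in two lines (Lemma A.2). Integrating out one side of a bilinear form at a time is familiar from proofs of the Hanson–Wright inequality [7].

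**(C) Treating initialization and refinement together.** The analysis in [2], following [6], uses the Davis–Kahan theorem and a rounding lemma for $\hat\eta^0$. It then makes one pass over the iterates to keep their error $O(r^{-2}+n^{-2})$ and another to sharpen it. We use the same Chebyshev-type count of errors, but we first split off the component of the current vector along the true labels. The resulting inequality (A.3) holds for real vectors. It therefore applies to the leading eigenvector as well as to the iterates, and one induction suffices (Lemma A.4). The operator norm bound that it requires (Lemma A.3) comes from the usual net argument [8], as it does in [2].

## 3 Conclusion

The rate (1.2) follows from two properties of the bits: they form a symmetric mixture with independent entries, and they have constant length. We have not revisited the minimax lower bound of [2]. Nor have we treated its randomly rotated variant, in which non-Gaussian noise may acquire dependent entries. It would be interesting to know whether the logarithmic factor in $\lambda$ can be removed in that variant too.

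## Appendix A. Proof of Theorem 2.1 (Partial Recovery)

Put $h=1/r+1/n$. We prove the theorem with $C=4000$, a value we have not tried to optimize. The claim is trivial if $\epsilon_{n,\lambda}\ge1$, so assume
$$h<1/4000\qquad\text{and}\qquad\beta<1/4.\tag{A.1}$$

### Step 1. The Bits Form a Symmetric Mixture

**Lemma A.1.** *The vectors $Z_i:=\eta_i\dot X_i\in\{-1,1\}^p$ are i.i.d. with independent entries. Their mean $m$ satisfies*
$$\rho:=\frac{\|m\|_2^2}{\sqrt{\|m\|_2^2+p/n}}\ \ge\ (1-\beta)^2\,r.$$

*Proof.* The vectors $\xi_i=\eta_i(\varepsilon_i+\tau_i)$ are i.i.d., and their entries are independent, symmetric and atomless. Almost surely $Z_i=\operatorname{sign}(\theta+\xi_i)$, which proves the first claim. By symmetry,
$$|m_k|=\big|\mathbb P(\xi_{1k}>-\theta_k)-\mathbb P(\xi_{1k}>\theta_k)\big|=\mathbb P\big(|\varepsilon_{1k}+\tau_{1k}|\le|\theta_k|\big).$$
Given $\varepsilon_{1k}$, the last event asks $\tau_{1k}$ to fall in an interval of length $2|\theta_k|$. This has probability at most $|\theta_k|/\lambda$, with equality when $|\varepsilon_{1k}|\le\lambda-\|\theta\|_\infty$. Hence
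$$(1-\beta)|\theta_k|/\lambda\le|m_k|\le|\theta_k|/\lambda.$$
Use the lower bound in the numerator of $\rho$ and the upper bound in its denominator. ∎

By (A.1), $\rho\ge r/2\ge1$. Hoeffding's lemma (Lemma C.1), applied to each entry of $Z_i$, gives
$$\mathbb E\,e^{\langle a,Z_i\rangle}\le e^{\langle a,m\rangle+\|a\|_2^2/2}\qquad\text{for all }a\in\mathbb R^p.\tag{A.2}$$
Let $Z=[Z_1,\dots,Z_n]$ and define
$$G:=H(Z^TZ)=Z^TZ-pI_n,\qquad M:=\frac{G}{n\|m\|_2^2}.$$
Then $\mathbb EM=\frac1n(\mathbf 1\mathbf 1^T-I_n)$.

### Step 2. Sharp Bound on the Margins

**Lemma A.2.** *For every $i$ and every $\gamma\in\mathbb R$,*
$$\mathbb P\big((M\mathbf 1)_i\le\gamma\big)\le\exp\Big(-\Big(1-2\gamma-\frac2n\Big)\frac{\rho^2}{2}\Big).$$

*Proof.* Let $N=n-1$ and $s>0$, and note that $(G\mathbf 1)_i=\sum_{j\ne i}\langle Z_i,Z_j\rangle$. Condition on $Z_i$ and apply (A.2) to each $Z_j$, $j\ne i$, with $a=-sZ_i$. Here $\|a\|_2^2=s^2p$. Then apply (A.2) to $Z_i$ with $a=-sNm$. This gives
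$$\begin{aligned}\mathbb E\,e^{-s(G\mathbf 1)_i}&\le\mathbb E\exp\Big(-sN\langle Z_i,m\rangle+\frac{s^2Np}{2}\Big)\\&\le\exp\Big(-sN\|m\|_2^2+\frac{s^2}{2}\big(N^2\|m\|_2^2+Np\big)\Big).\end{aligned}$$
We have $N^2\|m\|_2^2+Np\le n^2\|m\|_2^4/\rho^2$. The choice $s=\rho^2/(n\|m\|_2^2)$ therefore yields
$$\mathbb E\,e^{-\rho^2(M\mathbf 1)_i}\le e^{-(1-1/n)\rho^2+\rho^2/2},$$
and Markov's inequality finishes the proof. ∎

### Step 3. Crude Bound on the Operator Norm

**Lemma A.3.** *For every $z\ge n$, with probability at least $1-4\cdot9^ne^{-z}$,*
$$\Big\|M-\frac1n\mathbf 1\mathbf 1^T\Big\|_{op}\le\frac{30z}{n\rho}+\frac1n.$$

*Proof.* Fix a unit vector $u\in\mathbb R^n$. Write $Zu=\langle\mathbf 1,u\rangle m+w$, where $w=\sum_iu_i(Z_i-m)$. Since $u^TGu=\|Zu\|_2^2-p$,
$$u^T(G-\mathbb EG)u=2\langle\mathbf 1,u\rangle\langle m,w\rangle+\big(\|w\|_2^2-\mathbb E\|w\|_2^2\big).$$
The entries of $w$ are independent, and (A.2) gives $\mathbb Ee^{\langle a,w\rangle}\le e^{\|a\|_2^2/2}$ for all $a$. By Lemma C.3, outside an event of probability at most $4e^{-z}$,
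$$|u^T(G-\mathbb EG)u|\le2\sqrt{2nz}\,\|m\|_2+8\sqrt{pz}+4z\le15z\sqrt{\|m\|_2^2+p/n}=\frac{15z\|m\|_2^2}{\rho}.$$
The second inequality uses $z\ge n$ and $\|m\|_2\ge\rho\ge1$. A union bound over the net of Lemma C.2 gives $\|M-\mathbb EM\|_{op}\le30z/(n\rho)$ with the stated probability. Finally, $\|\mathbb EM-\frac1n\mathbf 1\mathbf 1^T\|_{op}=1/n$. ∎

### Step 4. Initialization and Refinement

This step is deterministic. Call $x\in\{-1,1\}^n$ a *sign vector* of $y\in\mathbb R^n$ if $x_iy_i\ge0$ for all $i$. This allows ties to be broken arbitrarily.

**Lemma A.4.** *Let $M$ be any symmetric matrix with $\|M-\frac1n\mathbf 1\mathbf 1^T\|_{op}\le\delta$, where $0<\delta\le1/4$, and let*
$$b:=\#\{i:(M\mathbf 1)_i\le8\delta\}.$$
*Let $x^0$ be a sign vector of a leading eigenvector $v$ of $M$, and let $x^{t+1}$ be a sign vector of $Mx^t$ for $t\ge0$. Then $\ell(x^t,\mathbf 1)\le4b/n$ for all $t\ge\log_4n$.*

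*Proof.* Since $\ell\le1/2$ always, we may assume $b\le n/8$. Scale $v$ so that $\|v\|_2^2=n$. Negating $v$ and every $x^t$ if necessary, assume $\langle v,\mathbf 1\rangle\ge0$. Let $d_t$ be the number of negative entries of $x^t$.

*The counting inequality.* Consider any $x=\alpha\mathbf 1+y\in\mathbb R^n$ with $\alpha>0$ and $y\perp\mathbf 1$. If $(Mx)_i\le0$ and $(M\mathbf 1)_i>8\delta$, then $(My)_i<-8\delta\alpha$. On the other hand $\|My\|_2\le\delta\|y\|_2$, because $y\perp\mathbf 1$. Hence
$$\#\{i:(Mx)_i\le0\}\le b+\frac{\|y\|_2^2}{64\alpha^2}.\tag{A.3}$$

*The eigenvector.* Write $v=\alpha\mathbf 1+y$ with $y\perp\mathbf 1$. The largest eigenvalue $\kappa$ of $M$ satisfies
$$1-\delta\le\frac{\mathbf 1^TM\mathbf 1}{n}\le\kappa=\frac{v^TMv}{n}\le\alpha^2+\delta.$$
So $\kappa>0$, $\alpha^2\ge1/2$ and $\|y\|_2^2=n(1-\alpha^2)\le n/2$. Since $Mv=\kappa v$, inequality (A.3) gives $d_0\le b+n/64$.

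*The iterates.* Suppose $d_t\le n/4$, and write $x^t=\alpha\mathbf 1+y$ with $y\perp\mathbf 1$. Then $\alpha=1-2d_t/n\ge1/2$ and $\|y\|_2^2\le\|x^t-\mathbf 1\|_2^2=4d_t$. Now (A.3) gives $d_{t+1}\le b+d_t/4$.

By induction, for all $t\ge0$,
$$d_t\le\frac{4b}{3}+\frac{n}{64\cdot4^t}\le\frac n4.$$
For $t\ge\log_4n$ this implies $d_t<4b+1$. Both $d_t$ and $b$ are integers, so $d_t\le4b$. ∎

### Step 5. Combining the Bounds

Let $D$ be the diagonal matrix with diagonal $\eta$. Then $Z=\dot YD$ and $G=D\,H(\dot Y^T\dot Y)\,D$. Hence $v=D\hat v$ is a leading eigenvector of $M$, and the vectors $x^t=D\hat\eta^t$ form a sequence as in Lemma A.4. Moreover $\ell(x^t,\mathbf 1)=\ell(\hat\eta^t,\eta)$.

Set $\delta=240h$ and $q=16\delta+2/n\le3842h$. By (A.1), $\delta<1/4$ and $q<1$. Each of the following two events has probability at least $1-\frac12e^{-r}$.

- $\|M-\frac1n\mathbf 1\mathbf 1^T\|_{op}\le\delta$. This is Lemma A.3 with $z=4n+r$. Indeed $4\cdot9^ne^{-4n}\le\frac12$ for $n\ge2$, and $\rho\ge r/2$ gives $\frac{30z}{n\rho}+\frac1n\le\frac{240}{r}+\frac{61}{n}\le\delta$.
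- $b/n\le2e^re^{-(1-q)\rho^2/2}$. This is Markov's inequality, since Lemma A.2 with $\gamma=8\delta$ gives $\mathbb E[b/n]\le e^{-(1-q)\rho^2/2}$.

When both events occur, Lemma A.4 gives, for all $t\ge\log_4n$,
$$\ell(\hat\eta^t,\eta)\le8e^r\exp\Big(-\frac{(1-q)\rho^2}{2}\Big)\le\exp\Big(-\Big(1-q-4\beta-\frac4r\Big)\frac{r^2}{2}\Big).$$
The last step uses $8e^r\le e^{2r}$ and $\rho^2\ge(1-\beta)^4r^2\ge(1-4\beta)r^2$. Since $q+4/r\le4000h$, the theorem follows. ∎

## Appendix B. Proofs of Corollaries 2.1 and 2.2

*Proof of Corollary 2.1.* Chernoff's bound, symmetry and (2.1) give
$$\beta\le2\exp\Big(-\frac{(\lambda-\|\theta\|_\infty)^2}{2\sigma^2}\Big)\le2(np)^{-1-\nu}\le\frac2n.$$
Thus $\epsilon_{n,\lambda}=O(1/r+1/n)$. It remains to note that $1/n\le(\frac{\log n}{n})^{1/4}$ for $n\ge2$, and that $e^{-r}\le r^{-1/2}$ for $r>0$. ∎

*Proof of Corollary 2.2.* Let $f(s)=s^2/(s+p/n)$, so that $r^2=f(\|\theta\|_2^2/\lambda^2)$. The number $s_0=\big(1+\sqrt{1+2p/(n\log n)}\big)\log n$ solves $f(s_0)=2\log n$. Since $f(s)/s$ is increasing, (2.2) gives $r^2\ge2\log n/(1-\epsilon_0)$. In particular $1/r+1/n<2/\sqrt{\log n}$, so $\epsilon_{n,\lambda}<\epsilon_0$. The bound in Theorem 2.1 is therefore smaller than $1/n$, and it fails with probability at most $e^{-r}\le e^{-\sqrt{2\log n}}$. ∎

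## Appendix C. Technical Lemmas

**Lemma C.1 (Hoeffding's lemma [4]).** *If a random variable $V$ takes values in $[-1,1]$, then $\mathbb Ee^{sV}\le e^{s\mathbb EV+s^2/2}$ for all $s\in\mathbb R$.*

**Lemma C.2 (Net bound [8, Lemmas 5.2 and 5.4]).** *There is a set $\mathcal N$ of at most $9^n$ unit vectors in $\mathbb R^n$ such that $\|A\|_{op}\le2\max_{u\in\mathcal N}|u^TAu|$ for every symmetric $n\times n$ matrix $A$.*

The last lemma states the textbook Chernoff and Bernstein bounds. We include the usual proof to fix the constants.

**Lemma C.3.** *Let $w\in\mathbb R^p$ have independent entries and satisfy $\mathbb Ee^{\langle a,w\rangle}\le e^{\|a\|_2^2/2}$ for all $a\in\mathbb R^p$. For fixed $m\in\mathbb R^p\setminus\{0\}$ and $z>0$, each of the bounds*
$$|\langle m,w\rangle|\le\sqrt{2z}\,\|m\|_2,\qquad\big|\|w\|_2^2-\mathbb E\|w\|_2^2\big|\le8\sqrt{pz}+4z$$
*fails with probability at most $2e^{-z}$.*

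*Proof.* The first bound is Markov's inequality with $a=\pm\sqrt{2z}\,m/\|m\|_2$.

For the second, let $g\sim N(0,1)$ be independent of $w$. Then $\mathbb Ee^{w_k^2/4}=\mathbb Ee^{gw_k/\sqrt2}\le\mathbb Ee^{g^2/4}=\sqrt2$. For $|s|\le1/4$, expanding the exponential gives
$$\mathbb Ee^{sw_k^2}\le1+s\,\mathbb Ew_k^2+(4s)^2\big(\mathbb Ee^{w_k^2/4}-1\big)\le e^{s\mathbb Ew_k^2+7s^2}.$$
By independence and Markov's inequality, for $0<s\le1/4$,
$$\mathbb P\Big(\big|\|w\|_2^2-\mathbb E\|w\|_2^2\big|>7ps+z/s\Big)\le2e^{-z}.$$
Take $s=\min\{1/4,\sqrt{z/p}\}$, for which $7ps+z/s\le8\sqrt{pz}+4z$. ∎
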